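\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A necessary and sufficient condition for Monge solutions in multi-marginal optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the twist on splitting sets condition of Kim and Pass can be replaced by a strictly weaker condition on pairs of points. For non-degenerate costs the new condition is also necessary for Monge solutions, even when every marginal is absolutely continuous. It is necessary for all quadratic costs as well, and this leads to a complete classification of the interaction graphs which yield Monge solutions. For general degenerate costs necessity fails: on closed manifolds, a generic $C^2$ cost always yields unique Monge solutions if and only if the first manifold has larger dimension than each of the others.
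\end{abstract}

\section{Introduction}

In this paper we characterize the non-degenerate costs for which the multi-marginal optimal transport problem always has a unique solution, induced by a map. We call the characterizing condition \emph{twist on exposed pairs}.

Let $M_1,\dots,M_m$ be smooth manifolds without boundary, of dimensions $n_i\ge1$, and let $c$ be a continuous function on $M=M_1\times\dots\times M_m$. For compactly supported probability measures $\mu_i$ on $M_i$, the problem is to minimize
\begin{equation}\label{MK}
\int_M c\,d\gamma
\end{equation}
over plans $\gamma$, that is, probability measures with marginals $\mu_1,\dots,\mu_m$. A minimizer concentrated on a graph over $x_1$ is a \emph{Monge solution}. Throughout, $I$ is a subset of $\{1,\dots,m\}$ containing $1$. We say that $c$ has the \emph{$I$-Monge property} if \eqref{MK} has a unique minimizer, and this is a Monge solution, whenever $\mu_i$ is absolutely continuous in local coordinates for every $i\in I$. When $I=\{1\}$ we omit it from the terminology.

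For $m=2$ the Monge property follows from the twist condition, the injectivity of $x_2\mapsto D_{x_1}c$ \cite{GM,Le}. For $m\geq3$, Kim and Pass \cite{KP} proved that it suffices for $(x_2,\dots,x_m)\mapsto D_{x_1}c$ to be injective on splitting sets. This covers, among others, the results of \cite{GS,C}. Pass and Vargas-Jim\'enez \cite{PV3} extended the condition to general $I$; they describe twist on splitting sets as the most general condition known for $I=\{1\}$, and regard a significant weakening as unlikely. Relaxations leading to several graphs were studied in \cite{Mo,MP}. On the negative side, there are counterexamples for particular costs \cite{GKR,PV1,OA}, and a theorem of McCann and Rifford \cite{MR} for two marginals on closed manifolds. We know of no general converse for $m\ge3$.

Twist on splitting sets is not necessary. It fails for $c=-x_1\cdot(x_2+x_3)$, although this problem decouples into two classical ones. We show that injectivity need only be tested on two-point sets which split \emph{strictly}. Our main result, Theorem \ref{main}, says that this weaker condition is sufficient, for every $I$, and that it is necessary as soon as the matrices $D^2_{x_1x_j}c$ are invertible. When it fails for such a cost, there are absolutely continuous marginals admitting no Monge solution at all. Hence, for non-degenerate costs, regularity of $\mu_2,\dots,\mu_m$ never helps.

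We then turn to degenerate costs. The condition remains necessary for every quadratic cost and every $I$. We use this to solve the classification problem studied in \cite{PV2}, for the costs $\sum_{ij\in E}|x_i-x_j|^2$ associated with a graph. In dimension at least two, Monge solutions are guaranteed for absolutely continuous marginals exactly when the graph is distance-hereditary, and we determine which marginals have to be regular (Theorem \ref{graphs}). This settles in particular the case of fan graphs, left open in \cite{PV2}.

One might hope that the condition is necessary for every smooth cost. This is false, and not merely for exceptional costs. On closed manifolds no $C^1$ cost satisfies it, yet a generic $C^2$ cost has the Monge property if and only if $n_1>\max_{j\geq2}n_j$ (Theorem \ref{generic}). We do not obtain an exact criterion for an arbitrary individual degenerate cost.

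Section 2 introduces the condition and compares it with the earlier ones. Section 3 contains the main theorem. Sections 4 and 5 treat quadratic and generic costs.

\section{Preliminaries}

We assume that $c$ is locally Lipschitz and, in local coordinates, superdifferentiable in each variable at every point. Semi-concave costs and $C^1$ costs have this property. We write $D_ic$ for $D_{x_i}c$ and $c_{ij}$ for $D^2_{x_ix_j}c$.

If $\sum_iu_i(x_i)\le c(x)$ on a product of sets $X_i\subseteq M_i$, the \emph{contact set} is the set where equality holds. We use duality in its standard form \cite{K,GS}. If the $X_i$ are compact and contain the supports of the $\mu_i$, there are continuous $u_i$ whose contact set carries every optimal plan. They can be taken \emph{conjugate}, meaning that each $u_i$ is the minimum of $c-\sum_{k\ne i}u_k$ over the other variables. Conversely, if some plan is concentrated on the contact set of continuous functions $u_i$, then the optimal plans are exactly the plans concentrated there.

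For distinct $x,\bar x\in M$ put
\[
J=J(x,\bar x)=\{i:x_i\neq\bar x_i\},\qquad Q(x,\bar x)=\prod_{i=1}^m\{x_i,\bar x_i\}.
\]

\begin{definition}
The pair $\{x,\bar x\}$ is \emph{exposed} if there are functions $a_i:\{x_i,\bar x_i\}\to\R$ such that $\sum_ia_i\le c$ on $Q(x,\bar x)$, with equality at $x$ and $\bar x$ and nowhere else.
\end{definition}

This is a finite system of linear inequalities in the values of $c$. A pair with $|J|=1$ is always exposed. A pair with $|J|=2$ is exposed if and only if $c(x)+c(\bar x)$ is strictly less than the sum of the values of $c$ at the other two points of $Q(x,\bar x)$.

\begin{definition}
An exposed pair is \emph{$I$-untwisted} if $x_1=\bar x_1$, the derivatives $D_ic$, $i\in I$, exist at both points, and
\[
D_ic(x)=D_ic(\bar x)\qquad\text{for all }i\in I\setminus J.
\]
The cost is \emph{$I$-twisted on exposed pairs} if it has no $I$-untwisted pair.
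\end{definition}

Thus, for $I=\{1\}$, the condition asks that $D_1c$ take different values at the two points of any exposed pair with $x_1=\bar x_1$ at which it exists. For $m=2$ this is the twist condition. The cost $-x_1\cdot(x_2+x_3)$ satisfies it: pairs with $J=\{2,3\}$ are not exposed, and $D_1c$ separates pairs with $J=\{2\}$ or $J=\{3\}$.

Given an exposed pair, extend each $a_i$ to a smooth function which is constant near $x_i$ and near $\bar x_i$, and subtract $\sum_i a_i$ from $c$. This changes neither the optimal plans nor the derivatives of $c$ near the two points. We then call the pair \emph{normalized}: $c(x)=c(\bar x)=0$, and $c>0$ on the rest of $Q(x,\bar x)$.

\begin{lemma}\label{glue}
For a normalized exposed pair there is $\delta>0$ with the following property. Let $X_i\ni x_i$ and $\bar X_i\ni\bar x_i$ be sufficiently small compact sets, with $X_i=\bar X_i$ for $i\notin J$, and let $|u_i|\le\delta$ on $X_i\cup\bar X_i$. Then $\sum_i u_i<c$ at every point of $\prod_i(X_i\cup\bar X_i)$ outside $\prod_iX_i$ and $\prod_i\bar X_i$.
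\end{lemma}
\begin{proof}
Every such point is close to $Q(x,\bar x)\setminus\{x,\bar x\}$. By continuity, $c>m\delta$ near that set if $\delta$ is small.
\end{proof}

The hypothesis of \cite{PV3} is as follows. For all Borel functions with $\sum_i u_i\le c$ on $M$, and each fixed $x_1$, the map $D_1c$ is injective on the set of contact points over $x_1$ at which $D_1c$ and the $Du_i$, $i\in I\setminus\{1\}$, exist. For $I=\{1\}$ this is twist on splitting sets.

\begin{proposition}
A semi-concave cost satisfying this hypothesis is $I$-twisted on exposed pairs.
\end{proposition}
\begin{proof}
Suppose $\{x,\bar x\}$ is $I$-untwisted and normalized. By semi-concavity, $c$ is jointly differentiable in $(x_i)_{i\in I}$ at both points. Freeze the other variables and take coordinates $w_i$ centered at $x_i$. There is a non-decreasing $\omega\geq 0$, with $\omega(s)=o(s)$, such that
\[
c\ge\sum_{i\in I}\big(D_ic(x)\cdot w_i-\omega(|w_i|)\big)
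\]
near $x$, and likewise near $\bar x$. Use the summands as $u_i$ on small balls $X_i,\bar X_i$. The two definitions agree for $i\in I\setminus J$. For $i\notin I$ take $X_i=\{x_i\}$, $\bar X_i=\{\bar x_i\}$ and $u_i=0$. Lemma \ref{glue} gives $\sum_i u_i\le c$ on $\prod_i(X_i\cup\bar X_i)$.

Choose continuous $g_i\geq0$ with $c\ge-\sum_ig_i$, and set $u_i=-g_i-C$ off $X_i\cup\bar X_i$. For large $C$ the inequality holds on all of $M$, and the contact points $x,\bar x$ violate the hypothesis.
\end{proof}

The converse fails for $-x_1\cdot(x_2+x_3)$, since $\{0,(0,h,-h)\}$ is a splitting set on which $D_1c$ is constant.

\section{Monge solution and uniqueness}

\begin{theorem}\label{main}
\textup{(a)} If $c$ is $I$-twisted on exposed pairs, then $c$ has the $I$-Monge property.

\textup{(b)} Suppose that $n_1=\dots=n_m$, that $c$ is $C^2$, and that $c_{1j}$ is everywhere invertible for each $j\ge2$. Then the following are equivalent.
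\begin{enumerate}
\item[\textup{(i)}] $c$ is twisted on exposed pairs.
\item[\textup{(ii)}] Whenever $\mu_1$ is absolutely continuous, \eqref{MK} has a unique minimizer, and it is a Monge solution.
\item[\textup{(iii)}] Whenever all the $\mu_i$ have continuous densities, \eqref{MK} has at least one Monge solution.
\end{enumerate}
If $c$ is smooth, one may restrict to smooth densities in \textup{(iii)}.
\end{theorem}

Part (a) is the classical duality argument, combined with a minimal choice of the pair. Exchanges of coordinates within a contact set are also used, for specific costs, in \cite{PV3}, where it is noted that only differentiability points of $u_1$ matter.

\begin{proof}[Proof of \textup{(a)}]
Take conjugate dual solutions $u_i$ on the supports $X_i$ of the marginals, with contact set $S\subseteq\prod_i X_i$. The conjugacy formula extends $u_i$ to a locally Lipschitz function on $M_i$. Let $S'$ be the set of $x\in S$ such that $u_i$ is differentiable at $x_i$ for all $i\in I$. By Rademacher's theorem, every optimal plan is concentrated on $S'$.

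At $x\in S'$, and for $i\in I$, the function $u_i$ plus a constant touches $c$ from below in the $i$-th variable. Since $c$ is also superdifferentiable in this variable, $D_ic(x)$ exists and
\begin{equation}\label{foc}
D_ic(x)=Du_i(x_i).
\end{equation}

Suppose that $S'$ contains distinct points $x,\bar x$ with $x_1=\bar x_1$, and choose them with $|J|$ minimal. A third point of $S\cap Q(x,\bar x)$ would belong to $S'$, because each of its coordinates is a coordinate of $x$ or $\bar x$. It would also differ from $x$ in fewer coordinates than $\bar x$ does. So there is no such point, and the $u_i$ expose the pair. By \eqref{foc} the pair is $I$-untwisted, a contradiction.

Hence the Borel set $S'$ is a graph over $x_1$. Only one measure on it has first marginal $\mu_1$.
\end{proof}

Part (b) requires two further steps. The first upgrades an untwisted pair to one which is untwisted in all variables.

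\begin{lemma}\label{upgrade}
Under the assumptions of \textup{(b)}, if there is a $\{1\}$-untwisted pair, then there is a $\{1,\dots,m\}$-untwisted pair.
\end{lemma}
\begin{proof}
Take a $\{1\}$-untwisted pair $\{x,\bar x\}$ with $|J|$ maximal, and normalize it. Suppose that $q=D_ic(\bar x)-D_ic(x)\neq0$ for some $i\notin J$. Then $i\ne1$. Fix $j\in J$. Move the $i$-th coordinate of $\bar x$ to $x_i-\eps q$. By the implicit function theorem we can move the $j$-th coordinate by $O(\eps)$ so that the resulting point $z$ satisfies $D_1c(z)=D_1c(x)$.

Let $x',z'$ be obtained from $x,z$ by exchanging their $i$-th coordinates. For small $\eps>0$,
\[
\Delta:=c(x')+c(z')-c(x)-c(z)=\eps|q|^2+o(\eps)>0.
\]
Set $a_i(z_i)=c(x')-\Delta/2$ and $a_j(z_j)=c(z')-\Delta/2$, and let all other values of the $a_k$ be zero. Then $c-\sum_ka_k$ vanishes at $x$ and $z$, and equals $\Delta/2$ at $x'$ and $z'$. As $\eps\to0$, the $a_k$ tend to zero and the remaining points of $Q(x,z)$ approach $Q(x,\bar x)\setminus\{x,\bar x\}$, where $c>0$. So $\{x,z\}$ is exposed for small $\eps$. It is $\{1\}$-untwisted and $J(x,z)=J\cup\{i\}$, contradicting maximality.
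\end{proof}

The second step builds two branches of an optimal plan with a common first potential. This mechanism has precedents in \cite{MR} for $m=2$ and in \cite{GKR} for the repulsive harmonic cost. The way we produce the branches, by minimizing against strongly concave quadratic potentials, appears for the Coulomb cost in \cite{OA}.

\begin{proposition}\label{branches}
Let $\{x,\bar x\}$ be $I$-untwisted, let $j\in J$, and let $c$ be $C^2$ near both points. Assume that, at both points, $c_{1i}$ is an invertible square matrix for every $i\in(I\cup\{j\})\setminus\{1\}$. Then there are marginals, with continuous densities for $i\in I$, whose optimal plan is unique and is not a Monge solution. If $c$ is smooth, so are these densities.
\end{proposition}
\begin{proof}
Normalize the pair. For $i\notin I\cup\{j\}$, freeze the $i$-th variable by taking $X_i=\{x_i\}$, $\bar X_i=\{\bar x_i\}$ and $u_i=0$. Put $I'=I\setminus\{j\}$. Near $x$, use centered coordinates $w=(w_i)_{i\in I'}$, and a centered coordinate $t$ on $M_j$. For $i\in I'$ define
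\[
u_i(w_i)=D_ic(x)\cdot w_i-\tfrac12w_i\cdot L_iw_i,
\]
where $L_1=L$ is a symmetric matrix and $L_i=\Lambda\,\mathrm{Id}$ for $i\neq1$. Do the same near $\bar x$, with the same $L$ and $\Lambda$, and with the same chart whenever $i\notin J$. Because the pair is $I$-untwisted, the two definitions of $u_i$ coincide for $i\in I'\setminus J$.

We choose $L$ so that, at both points, $P=c_{11}+L$ is positive definite and the matrices
\[
B_i=c_{ij}-c_{i1}P^{-1}c_{1j},\qquad i\in I'\setminus\{1\},
\]
are invertible. This is possible because
\[
\det P\,\det B_i=\det\begin{pmatrix}P&c_{1j}\\ c_{i1}&c_{ij}\end{pmatrix},
\]
and the right side is a polynomial in the symmetric matrix $P$ which is non-zero at $P=0$. It is therefore non-zero for almost every $L$.

Work near $x$, and let $\Psi(w,t)=c-\sum_{i\in I'}u_i(w_i)$. At the origin $\Psi$ and $D_w\Psi$ vanish, and $D^2_{ww}\Psi$ is positive definite for large $\Lambda$. Take small balls $X_i$, $i\in I'$, and then a much smaller ball $X_j$. For $t\in X_j$, the strictly convex function $\Psi(\cdot,t)$ has a unique minimizer $w(t)$ on $\prod_{i\in I'}X_i$. It is interior and depends on $t$ in a $C^1$ way, with $w(0)=0$. Set $u_j(t)=\Psi(w(t),t)$. Then $\sum_i u_i\le c$ on $\prod_iX_i$, with equality exactly when $w=w(t)$.

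Differentiating $D_w\Psi(w(t),t)=0$, we find that the matrices $W_i=Dw_i(0)$ satisfy
\[
PW_1+\sum_{k}c_{1k}W_k=-c_{1j},\qquad
c_{i1}W_1+\Lambda W_i+\sum_{k}c_{ik}W_k=-c_{ij},
\]
where $i$ and $k$ range over $I'\setminus\{1\}$. In the unknowns $W_1$ and $\Lambda W_i$, this system converges as $\Lambda\to\infty$ to an invertible block triangular one. Hence $W_1\to-P^{-1}c_{1j}$ and $\Lambda W_i\to-B_i$. Fix $\Lambda$ so large that all the $W_i$ are invertible, both here and in the same construction at $\bar x$.

We may now use $w_1$ as a parameter in place of $t$. On a small ball about $x_1$ this gives $C^1$ maps $T,\bar T$ into the two local contact sets. Their first components are the identity, and their $i$-th components are diffeomorphisms onto their images for $i\in I\cup\{j\}$. Let $\mu_1$ have a smooth density supported in this ball. Put
\[
\gamma=\tfrac12\big(T_\#\mu_1+\bar T_\#\mu_1\big),
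\]
and let the $\mu_i$ be the marginals of $\gamma$. They have the stated regularity.

Each $u_i$ is continuous and vanishes at the centers, so Lemma \ref{glue} applies if the balls are small enough. Thus $\sum_i u_i\le c$ on $\prod_i(X_i\cup\bar X_i)$, and the contact set is the union of the two local ones. It follows that $\gamma$ is optimal. Since $X_j$ and $\bar X_j$ are disjoint, the contact set is a graph over the $j$-th variable, so $\gamma$ is the only optimal plan. It is not a Monge solution, since $T_j\ne\bar T_j$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Part (a) shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, Lemma \ref{upgrade} and Proposition \ref{branches}, with $I=\{1,\dots,m\}$, show that (iii) fails.
\end{proof}

\begin{remark}
For $m=3$, condition (i) is explicit. It says that $D_1c$ is injective in $x_2$ and in $x_3$ separately, and that $D_1c(x_1,x_2,x_3)=D_1c(x_1,\bar x_2,\bar x_3)$ implies
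\[
c(x_1,x_2,x_3)+c(x_1,\bar x_2,\bar x_3)\ \ge\ c(x_1,\bar x_2,x_3)+c(x_1,x_2,\bar x_3).
\]
\end{remark}

\section{Quadratic examples}

The next result replaces non-degeneracy by a local translation invariance.

\begin{proposition}\label{translate}
Let $\{x,\bar x\}$ be $I$-untwisted. Take product coordinates centered at $x$ and at $\bar x$, using the same chart for $i\notin J$. If the two coordinate expressions of $c$ differ by an affine function near the origin, then $c$ does not have the $I$-Monge property.
\end{proposition}
\begin{proof}
After normalizing, the expression at $\bar x$ minus the expression at $x$ is $\sum_iq_i\cdot w_i$, with $q_i=0$ for $i\in I\setminus J$. Let $X_i$ be the closed coordinate ball of radius $\eps$ about $x_i$ if $i\in I$, and let $X_i=\{x_i\}$ otherwise. Define $\bar X_i$ likewise. Let $\gamma_0$ be optimal for the uniform measures on the $X_i$, with conjugate potentials $u_i$. Their oscillations are at most that of $c$ on $\prod_i X_i$. So, after adding constants with sum zero, they tend to zero uniformly with $\eps$.

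On $\bar X_i$ use the potential $u_i(w_i)+q_i\cdot w_i$. This is consistent when $i\notin J$. The copy $\bar\gamma_0$ of $\gamma_0$ in the coordinates at $\bar x$ is concentrated on the contact set. By Lemma \ref{glue}, $\frac12(\gamma_0+\bar\gamma_0)$ is optimal for small $\eps$. Its marginals are absolutely continuous for $i\in I$. It is not a Monge solution, as $\gamma_0$ and $\bar\gamma_0$ have disjoint supports and the same first marginal.
\end{proof}

\begin{corollary}\label{quad}
\textup{(a)} A polynomial cost of degree at most two on $\R^{n_1}\times\dots\times\R^{n_m}$ has the $I$-Monge property if and only if it is $I$-twisted on exposed pairs.

\textup{(b)} If a $C^1$ cost is not $I$-twisted on exposed pairs, then arbitrarily $C^1$-small perturbations of it fail the $I$-Monge property.
\end{corollary}
\begin{proof}
Part (a) follows from Theorem \ref{main}(a) and Proposition \ref{translate}. For (b), use cut-off functions at a small scale to replace $c$ by its first order Taylor polynomial near each point of an $I$-untwisted pair. This change is small in $C^1$, the pair remains $I$-untwisted, and Proposition \ref{translate} applies.
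\end{proof}

Now let $G$ be a simple graph on $\{1,\dots,m\}$, write $i\sim j$ for adjacency, and set
\[
c_G(x)=\frac12\sum_{i<j,\ i\sim j}|x_i-x_j|^2,\qquad x_i\in\R^n.
\]
Up to functions of single variables, $-c_G$ is the surplus studied in \cite{PV2}. A graph is \emph{distance-hereditary} if it is connected and every induced path in it is a shortest path.

\begin{theorem}\label{graphs}
For $n\ge2$, the cost $c_G$ has the $I$-Monge property if and only if
\begin{enumerate}
\item[\textup{(i)}] every vertex can be reached from $1$ by a path whose vertices, except possibly the last, lie in $I$; and
\item[\textup{(ii)}] $G$ is distance-hereditary.
\end{enumerate}
For $n=1$, condition \textup{(i)} alone is necessary and sufficient.
\end{theorem}

Sufficiency for $n=1$ is contained in \cite[Proposition 4.1]{PV3}. For $n\geq2$, the complete graph was treated in \cite{GS}, cycles in \cite{PV1}, and two further families of graphs in \cite{PV2}. Note that for $I=\{1\}$ and $n\geq 2$ the theorem requires that $1$ be adjacent to all other vertices and that $G$ have no induced path on four vertices.

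We use two results of Bandelt and Mulder \cite{BM}. First, a distance-hereditary graph with at least two vertices has a pendant vertex (one of degree one) or a pair of twins (two vertices with the same neighbors apart from each other). Second, a connected graph is distance-hereditary if and only if it has none of the following induced subgraphs, each given as a cycle $z_0z_1\dots z_{l-1}$ with chords:
\begin{itemize}
\item a \emph{hole}: $l\ge5$, no chords;
\item the \emph{house}: $l=5$, chord $z_1z_4$;
\item the \emph{gem}: $l=5$, chords $z_0z_2$ and $z_0z_3$;
\item the \emph{domino}: $l=6$, chord $z_0z_3$.
\end{itemize}
Two chords \emph{cross} if their four endpoints are distinct and alternate along the cycle. No two chords cross in this list. A fan whose path has at least four vertices contains a gem, so it violates (ii).

For $h\in(\R^n)^m$, put $J=\{j:h_j\neq0\}$ and
\[
f_i=\sum_{j\sim i}h_j,\qquad
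\kappa(S)=\sum_{i\in S,\ j\in J\setminus S,\ i\sim j}h_i\cdot h_j\quad(S\subseteq J).
\]
Call $h\ne0$ \emph{coherent} if $\kappa(S)>0$ for every non-empty proper subset $S$ of $J$. In that case $J$ induces a connected subgraph. Call $h$ \emph{balanced at} a vertex $r\notin J$ if $h$ is coherent, $r$ has a neighbor in $J$, and $f_r=0$.

Let $\bar x=x+h$, and index the points of $Q(x,\bar x)$ by the set $S\subseteq J$ of displaced coordinates. On this set $c_G$ is a sum of functions of single variables plus $\frac12\kappa(S)$. So coherence implies that the pair is exposed. The converse follows by adding the strict inequalities for $S$ and $J\setminus S$. Moreover, $D_ic_G(\bar x)-D_ic_G(x)=-f_i$ for $i\notin J$. By Corollary \ref{quad}, \emph{the $I$-Monge property fails if and only if there is a coherent $h$ with}
\begin{equation}\label{bad}
h_1=0\qquad\text{and}\qquad f_i=0\ \text{ for all }i\in I\setminus J.
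\end{equation}

\begin{lemma}\label{DH}
In a distance-hereditary graph, no $h$ is balanced at any vertex.
\end{lemma}
\begin{proof}
Take a counterexample with as few vertices as possible. Connected induced subgraphs are again distance-hereditary, so the vertex set is $J\cup\{r\}$. Since $f_r=0$, the vertex $r$ has at least two neighbors. In particular $|J|\ge2$ and $r$ is not pendant.

If $a\in J$ is pendant, its neighbor lies in $J$. Deleting $a$ preserves $f_r=0$. It also preserves coherence, as one sees by placing $a$ on the same side of a cut as its neighbor. This contradicts minimality.

If $r$ and $b\in J$ are twins, then $f_r=0$ gives $f_b=0$ or $f_b=-h_b$. Thus $\kappa(\{b\})=h_b\cdot f_b\le0$, which is impossible.

Finally, let $a,b\in J$ be twins. If $J=\{a,b\}$, then $h_a=-h_b$ and $\kappa(\{a\})\le0$. Otherwise $\kappa(\{a,b\})>0$, which forces $h_a+h_b\neq0$. Deleting $b$ and replacing $h_a$ by $h_a+h_b$ then gives a smaller counterexample.
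\end{proof}

\begin{lemma}\label{cycle}
Let $n\ge2$, and let $r\,v_1\dots v_k$, with $k\ge4$, be a cycle in $G$ with no two crossing chords. Then some $h$ with $J=\{v_1,\dots,v_k\}$ is balanced at $r$.
\end{lemma}
\begin{proof}
Let $e_l$ be the unit vector at angle $(l-1)\theta/(k-1)$ in a fixed plane. Take $\theta=\pi$ if $v_1,v_k$ are the only neighbors of $r$ among the $v_l$. Otherwise take $\theta$ slightly larger than $\pi$, so that the $e_l$ with $v_l\sim r$ lie in no closed half-plane. In both cases $e_l\cdot e_{l+1}>0$, and there are $\rho_l>0$ with $\sum_{v_l\sim r}\rho_le_l=0$. Put $\rho_l=1$ for the other $l$.

Let $d_l$ be the number of chords $v_av_b$ with $a<l<b$. Since chords do not cross, $d_l=0$ if $v_l\sim r$. For the same reason, $d_l\ge1+\max(d_a,d_b)$ whenever $v_av_b$ is a chord and $a<l<b$. Set $h_{v_l}=\rho_l\lambda^{d_l}e_l$. Then $f_r=0$.

Every cut of $J$ severs some edge $v_lv_{l+1}$, and such edges contribute positively to $\kappa$. If it severs a chord $v_av_b$, it also severs an edge $v_lv_{l+1}$ with $a\le l<b$, and then $d_l+d_{l+1}>d_a+d_b$. So the leading power of $\lambda$ in $\kappa$ has a positive coefficient, and $h$ is coherent for large $\lambda$.
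\end{proof}

Call a path $1=p_0,p_1,\dots,p_s$, together with $h$, \emph{admissible} if $h$ is balanced at $p_s$ and none of $p_0,\dots,p_{s-1}$ lies in $J$ or has a neighbor in $J$.

\begin{lemma}\label{start}
If $n\ge2$ and $G$ is connected but not distance-hereditary, then an admissible path and $h$ exist.
\end{lemma}
\begin{proof}
Let $H$ be an induced hole, house, gem or domino. If $1\in H$, apply Lemma \ref{cycle} with $r=1$. Otherwise take a shortest path from $1$ to $H$. Let $r$ be its last vertex outside $H$, and let $N$ be the set of neighbors of $r$ in $H$. If $N=\{v\}$, continue the path to $v$ and apply Lemma \ref{cycle} to $H$ at $v$.

Now let $|N|\ge2$. It is enough to find $h$ supported in $H$ and balanced at $r$. By Lemma \ref{cycle}, we are done if some path in $H$, with at least four vertices and both ends in $N$, forms with $r$ a cycle without crossing chords. Any \emph{induced} path of this length with ends in $N$ does so. If two consecutive vertices of the cycle $z_0\dots z_{l-1}$ lie outside $N$, then the arc containing them between consecutive elements of $N$ does so too. Assume therefore that $N$ meets every edge of this cycle.

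\emph{Hole.} Say $z_0\in N$. If $z_3\in N$, use $z_0z_1z_2z_3$. Otherwise $z_2,z_4\in N$. Use $z_0z_1z_2z_3z_4$ if $l\ge6$, and $z_4z_0z_1z_2$ if $l=5$.

\emph{Domino.} The set $N$ meets both $\{z_1,z_2\}$ and $\{z_4,z_5\}$. Any vertex of the first pair is joined to any vertex of the second by an induced path on four or five vertices.

\emph{House.} By symmetry, assume $z_3\in N$. If $z_0\in N$, use the induced path $z_0z_1z_2z_3$. Otherwise $z_1,z_4\in N$, and we use $z_1z_0z_4z_3$. The chords are then $z_1z_4$ and $rz_4$.

\emph{Gem.} If $z_1,z_4\in N$, use the induced path $z_1z_2z_3z_4$. Otherwise, by symmetry, assume $z_4\notin N$, so that $z_0,z_3\in N$. If $z_1\in N$, use $z_1z_0z_4z_3$, with chords $rz_0$ and $z_0z_3$.

There remains the gem with $N=\{z_0,z_2,z_3\}$. Assign to $z_2,z_1,z_0,z_4,z_3$ planar vectors with angles $0,\frac\pi3,\frac{2\pi}3,\pi,\frac{4\pi}3$ and lengths $1,4,1,4,1$. Then $f_r=0$. The four edges of the path $z_2z_1z_0z_4z_3$ have inner product $2$, and the other three edges have inner product $-\frac12$. So $\kappa\geq\frac12$ on every cut.
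\end{proof}

\begin{lemma}\label{complete}
If an admissible path and $h$ exist, then some coherent $h$ satisfies \eqref{bad} with $I=\{1,\dots,m\}$.
\end{lemma}
\begin{proof}
We use the following observation. Let $h$ be coherent, let $W$ be disjoint from $J$, and let $e_w\cdot f_w>0$ for $w\in W$. Setting $h_w=\eps e_w$ on $W$ preserves coherence for small $\eps>0$, even if the old non-zero entries are changed by $O(\eps)$. Indeed, cuts dividing the old $J$ remain positive, and for $\emptyset\ne S\subseteq W$ we have $\kappa(S)=\eps\sum_{w\in S}e_w\cdot f_w+O(\eps^2)$.

Choose an admissible path and $h$ with $s$ minimal and, subject to this, with $|J|$ maximal. The path is then induced. Fix a neighbor $a\in J$ of $p_s$. Suppose that $e=f_w\ne0$ for some $w\notin J$. Then $w$ is not on the path.

If $w$ is adjacent to none of $p_0,\dots,p_{s-1}$, set $h_w=\eps e$, and subtract $\eps e$ from $h_a$ if $w\sim p_s$. The result is admissible and has larger $J$, a contradiction.

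Otherwise, let $t<s$ be the first index with $w\sim p_t$. Subtract a small positive multiple of $e$ from $h_a$, so that $f_{p_s}$ becomes a negative multiple of $e$. Then assign small negative multiples of $e$ to the vertices $p_l$ with $s\geq l\geq t+2$, one at a time and in decreasing order. By the observation, each step preserves coherence. It also makes $f$ at the next vertex a negative multiple of $e$, while $f_w$ remains a positive multiple of $e$. Finally set $h_{p_{t+1}}=-\eps e$ and $h_w=\eps e$. The new $h$ is coherent and $f_{p_t}=0$. Thus it is admissible with the shorter path $p_0,\dots,p_t$, again a contradiction.

So $f_w=0$ for all $w\notin J$, and $h_1=0$ by admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Suppose (i) fails. Let $J$ be a connected component of the subgraph of vertices which cannot be reached as in (i), and let $h$ be a non-zero constant on $J$ and zero elsewhere. Then $h$ is coherent. No vertex of $I\setminus J$ has a neighbor in $J$, so \eqref{bad} holds. If (i) holds, (ii) fails and $n\geq2$, then \eqref{bad} follows from Lemmas \ref{start} and \ref{complete}.

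Conversely, assume (i), and let a coherent $h$ satisfy \eqref{bad}. Follow a path as in (i) from $1$ to a vertex of $J$, and let $r$ be the vertex just before its first entry into $J$. Then $r\in I\setminus J$, so $h$ is balanced at $r$. Under (ii) this contradicts Lemma \ref{DH}. If $n=1$, the non-zero entries of $h$ have the same sign, since otherwise $\kappa(\{j:h_j>0\})\le0$. This contradicts $f_r=0$.
\end{proof}

\begin{remark}
If $n\geq2$ and $G$ is connected but not distance-hereditary, there are absolutely continuous marginals with no Monge solution at all. Apply the proof of Proposition \ref{translate} to $x=0$ and $\bar x=h$, with $h$ from Lemma \ref{complete} and $I=\{1,\dots,m\}$. One can take $\gamma_0$ to be the diagonal plan and $u_i=0$. The contact set then consists of two translates of a piece of the diagonal. It is a graph over $x_j$ for $j\in J$, so the optimal plan constructed there is the only one.
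\end{remark}

\section{Generic costs}

Some hypothesis is needed in Theorem \ref{main}(b). An analytic cost can have the Monge property although twist fails over every point of $M_1$.

\begin{example}
Let $m=2$ and $x_1=(s,t)\in\R^2$, and let $M_2$ be two copies of $\R$, with coordinates $y$ and $z$. Put $c=sy$ on the first copy and $c=tz+st$ on the second. The gradients $(y,0)$ and $(t,z+s)$ agree when $y=t$ and $z=-s$.

Given a dual solution $u_2$, the minima of $c-u_2$ over the two copies have the form $f(s)$ and $g(t)+st$. Each is attained at a single point for almost every $(s,t)$. The set $\{f(s)=g(t)+st\}$ cannot contain the four corners of a non-degenerate rectangle with sides parallel to the axes, so it is null by Fubini's theorem. Hence the Monge property holds.
\end{example}

We now show that this behavior is typical when $M_1$ has the largest dimension. Let all the $M_i$ be closed manifolds, and put
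\[
n=n_1,\qquad d=\max_{j\ge2}n_j,\qquad Y=M_2\times\dots\times M_m.
\]
No $C^1$ cost is twisted on exposed pairs. Indeed, if $y,\bar y\in Y$ differ in exactly one coordinate, a critical point of $c(\cdot,y)-c(\cdot,\bar y)$ gives an untwisted pair.

\begin{theorem}\label{generic}
Let $2\le k\le\infty$.

\textup{(a)} If $d\ge n$, the Monge property fails on an open dense subset of $C^k(M)$.

\textup{(b)} If $kd<2n$, or if $\dim Y<n$, the Monge property holds on a dense $G_\delta$ subset of $C^k(M)$.

In particular, when $k=2$ or $m=2$, the Monge property is generic if and only if $n_1>\max_{j\ge2}n_j$.
\end{theorem}

For $m=k=2$ and $n_1=n_2$, part (a) is due to McCann and Rifford \cite[Theorem 1.1]{MR}. They also prove generic uniqueness for \emph{fixed} marginals. In (b), one set of costs serves for all marginals at once.

Our first argument for (b) compares metric entropies, an idea from the theory of superpositions of functions \cite{KT}. It uses Bronshtein's theorem \cite{B}: the convex functions on a cube in $\R^d$ with given bounds on their values and Lipschitz constants have, for small $\eps$, a uniform $\eps$-net of at most $\exp(C\eps^{-d/2})$ elements. The second argument uses the classical Poisson bracket compatibility condition for two first order equations.

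\begin{proof}
(a) Fix $j\ge2$ with $n_j\ge n$. Let $\mathcal B$ be the set of costs having an untwisted pair with $J=\{j\}$, at both points of which $c_{1j}$ has rank $n$. For such a cost, restrict $M_j$ to two small $n$-dimensional discs on which these matrices are invertible. Proposition \ref{branches} then shows that the Monge property fails.

The set $\mathcal B$ is open by the implicit function theorem, since pairs with $|J|=1$ are always exposed. Every cost has an untwisted pair with $J=\{j\}$. Near each of its points, add a small cut-off term which is bilinear in the centered coordinates of $M_1$ and $M_j$. This makes the rank $n$ without changing $D_1c$ at the two points. So $\mathcal B$ is dense.

(b) In this part $x$ denotes a point of $M_1$.

\emph{Step 1: reduction to a density statement.} Fix $\delta>0$ and a coordinate cube $K\subset M_1$, identified with $[0,1]^n$. Fix disjoint compact sets $U,U'\subset Y$, each contained in a chart. For a function $v(y)=\sum_{j\geq2}v_j(y_j)$ with continuous $v_j$, let $A(c,v)$ be the set of $x\in K$ such that $c(x,\cdot)-v$ attains its minimum over $Y$ both in $U$ and in $U'$. Let $\mathcal O$ be the set of costs for which the Lebesgue measure $|A(c,v)|$ is less than $\delta$ for every $v$.

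Suppose $c$ lies in $\mathcal O$ for every member of a countable family of data $(K,U,U',\delta)$, where the cubes cover $M_1$, the sets $U,U'$ separate the points of $Y$, and $\delta=1,\frac12,\frac13,\dots$. Then, for every $v$, the minimizer of $c(x,\cdot)-v$ is unique for almost every $x$. By duality $c$ has the Monge property. By Baire's theorem, it suffices to prove that each $\mathcal O$ is open and dense.

Given $v$, put $u=\min_Y(c-v)$ and replace $v_2,\dots,v_m$ in turn by their conjugates. This can only enlarge the contact set, and hence $A(c,v)$. After subtracting constants, we may therefore assume that the $v_j$ are bounded, Lipschitz and semi-concave, with constants depending only on a bound for $\|c\|_{C^2}$. Call the resulting class $\mathcal V$.

If $c_l\to c$ and $|A(c_l,v^l)|\ge\delta$ with $v^l\in\mathcal V$, pass to a subsequence along which $v^l\to v$ uniformly. Then $\limsup_lA(c_l,v^l)\subseteq A(c,v)$, so $|A(c,v)|\ge\delta$. Thus $\mathcal O$ is open.

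For density, take a smooth $\chi$ on $Y$ equal to $1$ on $U$ and $0$ on $U'$, and consider $c_\phi=c+\phi(x)\chi(y)$. Write
\[
u_v(x)=\min_U\big(c(x,\cdot)-v\big),\qquad u_v'(x)=\min_{U'}\big(c(x,\cdot)-v\big).
\]
Then
\begin{equation}\label{tie}
u_v'-u_v=\phi\qquad\text{on }A(c_\phi,v).
\end{equation}

\emph{Step 2: the case $kd<2n$.} Divide $K$ into $r^{-n}$ cubes $B$ of side $r$. Fix $\psi\in C_c^\infty((0,1)^n)$ equal to $1$ on a set of measure at least $1-\delta/4$, and let $\psi_B$ be its rescaling to $B$. For small $\eta>0$ set
\[
\phi=\eta r^k\sum_B\xi_B\psi_B,\qquad \eps=\delta\eta r^k/8,
\]
with the $\xi_B$ independent and uniform on $[0,1]$. Then $\|\phi\|_{C^k}\le C\eta$ uniformly in $r$, so one class $\mathcal V$ serves for all these $c_\phi$.

Fix a continuous function $g$ on $K$. Let $Z_B$ be the fraction of $B$ on which $\psi_B=1$ and $|g-\phi|\le\eps$. The $Z_B$ are independent, take values in $[0,1]$, and have mean at most $2\eps/(\eta r^k)=\delta/4$. If $|\{|g-\phi|\le\eps\}|\ge\delta$, their average is at least $3\delta/4$. By Hoeffding's inequality, this event has probability at most $\exp(-\delta^2r^{-n}/2)$.

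The map $v\mapsto u'_v-u_v$ is Lipschitz in the uniform norm. Apply Bronshtein's theorem in finitely many charts, after subtracting a fixed quadratic from each $v_j$. It shows that $\{u_v'-u_v:v\in\mathcal V\}$ has an $\eps$-net of at most $\exp(C'r^{-kd/2})$ functions $g$, with $C'$ independent of $r$. By \eqref{tie}, the probability that $c_\phi\notin\mathcal O$ is at most
\[
\exp\big(C'r^{-kd/2}-\delta^2r^{-n}/2\big),
\]
which is less than $1$ for small $r$. Since $\eta$ is arbitrary, $\mathcal O$ is dense.

\emph{Step 3: the case $\dim Y<n$.} By approximation, assume that $c$ is smooth, and polynomial in coordinates near $K\times U$ and near $K\times U'$. On each of these sets, $(x,y)\mapsto(x,D_xc)$ is given by $2n$ polynomials in fewer than $2n$ variables, which are algebraically dependent. So some non-zero polynomial $R(x,p)$ vanishes on both images. In particular, $R$ vanishes on the graphs of $Du_v$ and $Du_v'$ over the interior of $K$, for every $v$.

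Let $\phi$ be a polynomial of degree at most $2n+2$, cut off outside a neighborhood of $K$. We show that, for almost every such $\phi$, the set $A(c_\phi,v)$ is null for every $v$. This will prove density.

Suppose $|A(c_\phi,v)|>0$, and write $u=u_v$. By \eqref{tie}, $Du_v'=Du+D\phi$ almost everywhere on this set. At each zero of $R$, some partial derivative of $R$, possibly of order zero, vanishes and has non-zero differential. Hence there are two such derivatives $H,F$, and a subset $A'$ of positive measure, such that
\[
H(x,Du(x))=0,\qquad F(x,Du(x)+D\phi(x))=0\qquad(x\in A'),
\]
with $dH\ne0$ and $dF\neq0$ at the respective points.

As $u$ is semi-concave, Alexandrov's theorem shows that $Du$ is differentiable almost everywhere, with symmetric derivative $D^2u$. Differentiating at density points, we see that any smooth $\Phi(x,p)$ vanishing on the graph of $Du$ over almost all of $A'$ satisfies
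\begin{equation}\label{diff}
\Phi_x+D^2u\,\Phi_p=0\qquad\text{almost everywhere on }A'.
\end{equation}
Taking $\Phi=H$ shows that $H_p\ne0$ almost everywhere on $A'$. The same argument for $u'_v$ shows that $F_p\ne0$. Applying \eqref{diff} to both $H$ and $\Phi$, and using the symmetry of $D^2u$, we find that $H_p\cdot\Phi_x-H_x\cdot\Phi_p$ also vanishes on the graph, almost everywhere on $A'$. Define
\[
F_0(x,p)=F(x,p+D\phi(x)),\qquad F_{l+1}=H_p\cdot(F_l)_x-H_x\cdot(F_l)_p.
\]
By induction all the $F_l$ vanish there. So some $(x,p)$ satisfies
\begin{equation}\label{system}
F_1=\dots=F_{2n+1}=0,\qquad H_p(x,p)\ne0,\qquad F_p(x,p+D\phi(x))\neq0.
\end{equation}

The system \eqref{system} no longer involves $v$. For $l\ge1$, induction gives
\[
F_l=D^{l+1}\phi(x)[H_p,\dots,H_p,F_p]+\text{terms depending only on }x,p,D\phi(x),\dots,D^l\phi(x).
\]
When $H_p$ and $F_p$ are non-zero, the first term is a non-zero linear function of the symmetric tensor $D^{l+1}\phi(x)$. By this triangular structure, $(x,p,\phi)\mapsto(F_1,\dots,F_{2n+1})$ is a submersion on the open set where $H_p\neq0$ and $F_p\ne0$. The solutions of \eqref{system} therefore form a manifold of codimension $2n+1$. As $(x,p)$ ranges over only $2n$ dimensions, the projection of this manifold to the space of polynomials $\phi$ is null. There are finitely many choices of $H$ and $F$, so the proof is complete.
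\end{proof}

\begin{remark}
The theorem leaves one range open. We do not know whether the Monge property is generic in $C^k$ when $m\ge3$, $d<n\le\dim Y$ and $k\ge2n/d$.
\end{remark}

\end{document}
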